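\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\widetilde K}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Tor}{\operatorname{Tor}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{nn}[thm]{}

\begin{document}

\title{Two seven-spheres for each $G_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At the prime $2$ the sphere $S^7$ has no homotopy associative
multiplication, yet it is a factor of
$\Spin(8)\simeq G_2\times S^7\times S^7$. We show that this example is
extremal: a simply connected homotopy associative finite $H$-space has at
most two factors $S^7$ for each copy of the cohomology of $G_2$ that its
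cohomology contains. We then decide which products of a compact Lie group
with seven-spheres, and which central quotients of such products, are
homotopy associative at $2$. They are exactly those which have the $2$-local
homotopy type of a Lie group.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine how many seven-spheres can split off a homotopy
associative finite $H$-space at the prime $2$. For a simply connected finite
$H$-space $X$, put
$$g(X)=\dim\,\{\,x^2 \mid x\in H^3(X;\F),\ \Sq^4\Sq^2x=0\,\}.$$
A class $x$ of this kind with $x^2\ne0$ generates, as an algebra over the
Steenrod algebra, a copy of
$H^*(G_2;\F)=\F[x]/(x^4)\otimes\Lambda(\Sq^2x)$. So $g(X)$ counts the copies
of $G_2$ that are visible in cohomology.

\begin{thm}\label{BOUND}
Let $X$ be a simply connected $2$-local finite $H$-space which is homotopy
associative. If $(S^7)^k$ is a retract of $X$, then $k\le 2g(X)$.
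\end{thm}

Equality holds for $X=\Spin(8)^n$. The inclusion and the retraction need not
be $H$-maps, and no assumption is made on the torsion in the homology of $X$.

Behind this lies the question whether every homotopy associative finite
$H$-space is a loop space at $2$. Integrally the answer is no, by an
odd-primary construction of Zabrodsky \cite{Zab}. At $2$ the first spaces to
test are the classical ones, built from Lie groups and the unit octonions. A
sharper form of our bound (Proposition~\ref{CW} together with
Theorem~\ref{RANK}) answers the question for all of them.

\begin{thm}\label{CLASS}
Let $G$ be a compact connected Lie group with $m$ simple factors of type
$G_2$ and $n$ simple factors of type $B_3$. Let $Z$ be a finite subgroup of
$Z(G)\times\{\pm1\}^k$, and put $M=(G\times(S^7)^k)/Z$. Let $D$ be a
$3$-connected $2$-local finite loop space, possibly a point. After
localization at $2$, the following are equivalent:
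\begin{enumerate}
\item $M\times D$ admits a homotopy associative multiplication;
\item $M\times D$ is homotopy equivalent to a loop space;
\item $M$ is homotopy equivalent to a compact Lie group;
\item $k\le 2m+n$.
\end{enumerate}
\end{thm}

The group $Z$ allows for factors $\mathbb{R}P^7$. The space $D$ allows for
copies of the Dwyer--Wilkerson space $DI(4)$ \cite{DW}, which is the only
simple $2$-compact group not coming from a Lie group \cite{AG}.

James \cite{J57} proved that no multiplication on $S^7$ is homotopy
associative. The closest earlier work on the $2$-local problem is that of
Gon\c{c}alves \cite{Gon} and Hubbuck \cite{Hub}. Gon\c{c}alves used higher
order cohomology operations to exclude $S^7$, and also $S^7\times G$ for
simply connected simple groups $G$ other than $G_2$ and $\Spin(7)$. Hubbuck
used $K$-theory to exclude $S^7\times Y$ for $H$-spaces $Y$ without
$2$-torsion in homology. (We quote these two papers from memory, and our
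proofs do not depend on them.) For simply connected finite $Y$, Hubbuck's
result is contained in the case $g(X)=0$ of Theorem~\ref{BOUND}. What is new
here is the treatment of arbitrary finite $H$-spaces with torsion, of
arbitrary Lie groups, and of any number of spheres. One cannot pass from
simple groups to products formally, because homotopy associativity is not
inherited by factors, as $\Spin(7)\simeq G_2\times S^7$ shows.

The proof starts from the fact that a map between wedges of spheres, which
defines a natural operation on the homotopy groups of loop spaces, also acts
on the homotopy groups of a homotopy associative $H$-space. This goes back to
James \cite{J55} and was developed by Blanc \cite{Bl}. The Hopf map
$S^{15}\to S^8$ gives a quadratic operation $\pi_7X\to\pi_{14}X$. We show that
on the classes carried by the seven-spheres it has no nontrivial zero in a
certain $\F$-vector space $V(X)$, a quotient of $\pi_{14}X$. The
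Chevalley--Warning theorem then gives $k\le2\dim V(X)$. To bound $V(X)$ we
play $\psi^2$ against the odd Adams operations, as Adams--Atiyah \cite{AA} and
Hubbuck do. We do this on $\Omega X$, where by Lin's work \cite{L82} there is
no torsion.

The method needs a factor $S^7$. It does not decide whether a general homotopy
associative finite $H$-space is a loop space at $2$.

\begin{notation}\label{NOT}\hfill
\begin{itemize}
\item Spaces are pointed, of finite type and localized at $2$. A \emph{finite
$H$-space} is a connected $H$-space with finite mod $2$ cohomology.
Cohomology has coefficients in $\F$ unless others are shown, and
\emph{integral} means defined over $\Z_{(2)}$.
\item We write $\omega\colon H^n(X)\to H^{n-1}(\Omega X)$ for the cohomology
suspension. It commutes with Steenrod squares and kills decomposables.
\item We use the generators and the following results of Toda
\cite[Chapters V and X]{Toda}. The class $\nu_7$ generates $\pi_{10}S^7$, and
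$\sigma_8\in\pi_{15}S^8$ has Hopf invariant one. The classes
$\sigma'\in\pi_{14}S^7$ and $\sigma''\in\pi_{13}S^6$ satisfy
$$[\iota_8,\iota_8]=\pm(2\sigma_8-\Sigma\sigma'),\qquad
\Sigma\sigma''=2\sigma',\qquad \Sigma^2\sigma'=2\sigma_9 .$$
Finally, $\pi_{21}S^7=\Z/8\{\sigma'\sigma_{14}\}\oplus\Z/4\{\kappa_7\}$.
\item The homomorphism $\varepsilon\colon\pi_{21}S^7\to\F$ is the coefficient
of $\sigma'\sigma_{14}$ modulo $2$.
\end{itemize}
\end{notation}

\section{Operations on homotopy groups}

\begin{nn}\label{OPS}
Let $X$ be a simply connected homotopy associative $H$-space. It has a
homotopy inverse, hence a commutator map $c\colon X\wedge X\to X$ and Samelson
products $\langle a,b\rangle=c\circ(a\wedge b)$. By \cite{J55} the identity of
$X$ extends to an $H$-map $\Omega\Sigma X\to X$. Let
$T\colon\pi_{j+1}\Sigma X\to\pi_jX$ be the induced homomorphism. Whitehead
products are adjoint to Samelson products up to sign, so
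$$T(\Sigma a)=a,\qquad T(\xi\circ\Sigma\theta)=T(\xi)\circ\theta,\qquad
T[\xi,\eta]=\pm\langle T\xi,T\eta\rangle .$$
For $a\in\pi_7X$ define
$$q(a)=T(\Sigma a\circ\sigma_8)\in\pi_{14}X .$$
For a topological group the extension is given by multiplying out words in the
James construction. Hence $q$ commutes with homomorphisms of topological
groups.
\end{nn}

\begin{lm}\label{IDENT}
For $a,b\in\pi_7X$ we have
\begin{enumerate}
\item $q(a+b)=q(a)+q(b)\pm\langle a,b\rangle$;
\item $\langle a,q(a)\rangle\equiv a\circ\sigma'\circ\sigma_{14}$ modulo
$2\pi_{21}X$.
\end{enumerate}
\end{lm}

\begin{proof}
Since $\sigma_8$ has Hopf invariant one, Hilton's formula \cite{Hil} reads
$$(\Sigma a+\Sigma b)\circ\sigma_8=
\Sigma a\circ\sigma_8+\Sigma b\circ\sigma_8\pm[\Sigma a,\Sigma b].$$
Applying $T$ gives (1). The Barcus--Barratt formula \cite{BB} for a Whitehead
product with a composite gives
$$[\iota_8,\sigma_8]=\pm[\iota_8,\iota_8]\circ\sigma_{15}
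\pm[[\iota_8,\iota_8],\iota_8].$$
By the Jacobi identity the last term is killed by $3$, so it vanishes at $2$.
Thus $[\iota_8,\sigma_8]\equiv\Sigma(\sigma'\sigma_{14})$ modulo
$2\pi_{22}S^8$. Composing with $\Sigma a$ and applying $T$ gives (2).
\end{proof}

\begin{df}\label{DEFV}
For any simply connected space $X$, define a bilinear pairing
$$\beta\colon[\Sigma^7X,S^7]\times\pi_{14}X\to\F,\qquad
\beta(\varphi,\gamma)=\varepsilon(\varphi\circ\Sigma^7\gamma).$$
Let $V(X)$ be the quotient of $\pi_{14}X$ by the subgroup of those $\gamma$
which pair trivially with every $\varphi$.
\end{df}

This is a finite-dimensional $\F$-vector space, and no multiplication on $X$
enters its definition. Every map of spaces preserves the subgroup being
divided out. Applying this to the inclusions and projections of a product, we
get
\begin{equation}\label{ADD}
V(X\times Y)=V(X)\oplus V(Y).
\end{equation}

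\begin{lm}\label{NONZERO}
Let $X$ be as in \ref{OPS}. Let $a\in\pi_7X$ and $r\colon X\to S^7$ satisfy
$r\circ a=\iota_7$. Then there is a map $\varphi_a\colon\Sigma^7X\to S^7$ with
$\beta(\varphi_a,q(a))=1$.
\end{lm}

\begin{proof}
Take $\varphi_a=r\circ c\circ(a\wedge\mathrm{id}_X)$. Then
$\varphi_a\circ\Sigma^7q(a)=r\circ\langle a,q(a)\rangle$. By
Lemma~\ref{IDENT}(2) this is congruent to $\sigma'\sigma_{14}$ modulo $2$.
\end{proof}

\begin{prop}\label{CW}
If $(S^7)^k$ is a retract of a simply connected homotopy associative $H$-space
$X$, then $k\le2\dim V(X)$.
\end{prop}

\begin{proof}
Choose $a_i\in\pi_7X$ and $r_i\colon X\to S^7$, for $1\le i\le k$, with
$r_i\circ a_j=\delta_{ij}\iota_7$. For $n_1,\dots,n_k\in\{0,1\}$,
Lemma~\ref{IDENT}(1) gives the equation
$$q\Big(\sum_i n_ia_i\Big)=\sum_i n_i\,q(a_i)+
\sum_{i<j}n_in_j\langle a_i,a_j\rangle$$
in $V(X)$. In a basis of $V(X)$, the right side is a system of $\dim V(X)$
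polynomials over $\F$ of degree at most $2$ and without constant term. If
$k>2\dim V(X)$, then by the Chevalley--Warning theorem \cite[Chapter I]{Se}
they have a common zero with some $n_i=1$. This contradicts
Lemma~\ref{NONZERO} with $r=r_i$.
\end{proof}

\section{Adams operations on even complexes}

In this section we compute $\varepsilon$ on composites
$S^{21}\to\Sigma^8W\to S^7$. Here $W$ is an \emph{even complex}, that is, a
finite connected complex with cells in even dimensions only.

\begin{nn}\label{ADAMS}
We identify the $2$-local complex $K$-theory $\K(W)$ with its image under the
Chern character. Its elements are then sequences $\xi=(\xi_1,\xi_2,\dots)$
with $\xi_j\in H^{2j}(W;\Q)$, and $\psi^l$ multiplies $\xi_j$ by $l^j$. We
need Adams' integrality theorem \cite{A61}, applied to $W$ modulo a skeleton:
\begin{quote}
If $\xi\in\K(W)$ and $\xi_j=0$ for $j<n$, then $2^r\xi_{n+r}$ is integral for
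all $r\ge0$, and it is congruent modulo $2$ to $\chi(\Sq^{2r})\xi_n$.
\end{quote}
Here $\chi$ is the conjugation of the Steenrod algebra. On an even complex the
operations $\chi(\Sq^{2r})$ for $r=1,2,3,4$ are
$$\Sq^2,\qquad\Sq^4,\qquad\Sq^4\Sq^2,\qquad\Sq^8+\Sq^6\Sq^2 .$$
We also use that the complex $e$-invariants of the stable classes $\nu$ and
$\sigma$ are $1/12$ and $1/240$, up to odd factors \cite{A66}.
\end{nn}

\begin{lm}\label{CLASSU}
A map $d\colon\Sigma^8W\to S^7$ determines a class $u\in\K(W)$, well defined
and natural in $W$ modulo $8\K(W)$, with the following properties.
\begin{enumerate}
\item $(l\psi^l-1)u\in8\K(W)$ for every odd integer $l$.
\item $u_1=2y$ with $y$ integral. If $\alpha\in\pi_2W$ and
$d\circ\Sigma^8\alpha=n\nu_7$, then the value of $y$ on $\alpha$ is congruent
to $n$ modulo $2$.
\item If $W=S^6$ and $d=\sigma'$, then $u$ generates $\K(S^6)$.
\end{enumerate}
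\end{lm}

\begin{proof}
Let $C$ be the mapping cone of $\Sigma d$. There is a split exact sequence of
groups
$$0\to\K(\Sigma^{10}W)\to\K(C)\to\K(S^8)\to0 .$$
Bott periodicity identifies the first group with $\K(W)$, and its operation
$\psi^l$ with $l^5\psi^l$. Lift the generator of $\K(S^8)$ to $\zeta\in\K(C)$.
Write $\ch\zeta=\iota+h$, where $\iota$ generates $H^8(C;\Z_{(2)})$ and
$h\in\widetilde H^*(W;\Q)$, and put $u=8h$. Another choice of $\zeta$ changes
$u$ by an element of $8\K(W)$. For every $l$,
$$\psi^l\zeta-l^4\zeta=l^4(l\psi^l-1)h\ \in\ \K(W).$$
For odd $l$ this is (1). Since $C$ is a suspension,
$\psi^2\zeta\equiv\zeta^2=0$ modulo $2$, so the case $l=2$ gives
$(2\psi^2-1)u\in\K(W)$. The operator $2\psi^2-1$ is an automorphism of the
finitely generated free $\Z_{(2)}$-module $\K(W)$. Therefore $u\in\K(W)$.

When $W$ is a sphere, $h$ is the complex $e$-invariant of $d$. This gives (2)
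by naturality. It gives (3) because $\sigma'$ stabilizes to $2\sigma$.
\end{proof}

\begin{nn}\label{DEFF}
Suppose now that $\dim W\le12$, and let $\delta\in\pi_{13}W$. Put
$W_\delta=W\cup_\delta e^{14}$, and let $t\in\K(W_\delta)$ be the class of the
top cell. We regard classes of degree $14$ as numbers, by evaluating them on
this cell. Lift $u$ to $\tilde u\in\K(W_\delta)$. By Lemma~\ref{CLASSU}(1)
with $l=-3$,
\begin{equation}\label{EQF}
(-3\psi^{-3}-1)\tilde u=8v+ft,\qquad v\in\K(W_\delta),\quad f\in\Z_{(2)} .
\end{equation}
Since $8$ divides $3^8-1$, the residue $f(d,\delta)\in\Z/8$ of $f$ does not
depend on any choice. It is natural in $W$. It is additive in $\delta$, as one
sees from the map
$W_{\delta+\delta'}\to W\cup_\delta e^{14}\cup_{\delta'}e^{14}$ of degree one
on both top cells. It vanishes if $d\circ\Sigma^8\delta=0$, because then $d$
extends over $\Sigma^8W_\delta$ and Lemma~\ref{CLASSU} applies to the
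extension.
\end{nn}

\begin{lm}\label{PARITY}
We have $\varepsilon(d\circ\Sigma^8\delta)\equiv f(d,\delta)$ modulo $2$.
\end{lm}

\begin{proof}
First take $W=S^6$, $d=\sigma'$ and $\delta=\sigma''$. As $\sigma''$
stabilizes to $4\sigma$, we may choose $\tilde u=u+et$ with $e$ an odd
multiple of $1/60$. Then
$$(-3\psi^{-3}-1)\tilde u=80\tilde u+6480\,et,$$
so $f(\sigma',\sigma'')=4$.

In general write $d\circ\Sigma^8\delta=n\sigma'\sigma_{14}+n'\kappa_7$. On
$W\vee S^6$ consider the map $(d,\sigma')$ and the class $4\delta-n\sigma''$.
The corresponding element of $\pi_{21}S^7$ is
$4n\sigma'\sigma_{14}-4n\sigma'\sigma_{14}=0$. By \ref{DEFF} we get
$4f(d,\delta)-4n=0$ in $\Z/8$.
\end{proof}

\begin{prop}\label{FORMULA}
Let $W$, $d$ and $\delta$ be as above, and let $y$ be the class of
Lemma~\ref{CLASSU}(2). Then $y^4/2$ is integral, and
$$\varepsilon(d\circ\Sigma^8\delta)=\Sq^4\Sq^2(y^4/2)
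\qquad\text{in } H^{14}(W_\delta)=\F .$$
\end{prop}

\begin{proof}
All sequences displayed in this proof lie in $\K(W_\delta)$. An asterisk marks
an entry that we do not need. Write $\tilde u=(2y,u_2,\dots,u_7)$.

By Lemma~\ref{CLASSU}(1) with $l=-1$, there is an element
$$w=(0,w_2,0,w_4,0,w_6,e),\qquad u_{2i}=4w_{2i}.$$
Since $w-\psi^{-1}w=2et$, the number $2e$ is integral. By \ref{ADAMS}, the
classes $w_2$ and $4w_4$ are integral, and $4w_4\equiv\Sq^4w_2=w_2^2$ modulo
$2$. Put
$$p=\tilde u-4w+4et=(2y,0,u_3,0,u_5,0,u_7).$$
The element $v$ of \eqref{EQF} is
$$v=(2y,\,-14w_2,\,10u_3,\,-122w_4,\,*,\,*,\,820u_7-f/8).$$
Let $L$ be the line bundle with first Chern class $y$, and put $x=L-1=e^y-1$.
We shall use
\begin{align*}
\ell&=2x-x^2+\tfrac23x^3=(2y,\,0,\,0,\,y^4/2,\,*,\,*,\,3y^7/14),\\
\ell'&=2x^2-2x^3=(0,\,2y^2,\,0,\,-11y^4/6,\,*,\,*,\,-2y^7/3).
\end{align*}

The combination $10p-v-14w+14et-9\ell$ is equal to
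$$(0,\,0,\,0,\,108w_4-9y^4/2,\,*,\,*,\,f/8-810u_7-27y^7/14).$$
Its leading term is integral, so $y^4/2$ is integral. That term is congruent
to $w_2^2+y^4/2$ modulo $2$, and $\Sq^2(w_2^2)=0$. Hence \ref{ADAMS} with
$n=4$ and $r=3$ shows that $16u_7$ is integral and that
\begin{equation}\label{ALMOST}
f+16u_7\equiv\Sq^4\Sq^2(y^4/2)\pmod 2 .
\end{equation}

It remains to see that $16u_7$ is even. The element
$\frac12(\psi^2p-p^2)-p+\ell'$ lies in $\K(W_\delta)$ and is equal to
$$(0,\,0,\,3u_3,\,-2yu_3-11y^4/6,\,*,\,*,\,63u_7-2y^7/3).$$
So $u_3$ is integral. The fourth entry is then integral too, and \ref{ADAMS}
with $n=3$ and $r=1$ gives $\Sq^2u_3=0$. Also $\Sq^8u_3=0$, because $u_3$ has
degree $6$. Now \ref{ADAMS} with $r=4$ shows that $16u_7$ is even. The
proposition follows from \eqref{ALMOST} and Lemma~\ref{PARITY}.
\end{proof}

\section{Loop spaces and Lie groups}

We first collect the facts about finite $H$-spaces and about $\Spin(8)$ that
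the proofs require.

\begin{nn}\label{LIN}
Let $X$ be a simply connected finite $H$-space whose mod $2$ homology ring is
associative, and let $Q^*$ be the module of indecomposables of $H^*(X)$. Lin
\cite{L82,L83} proved that $Q^*$ vanishes in even degrees and that
\begin{equation}\label{EQLIN}
Q^5=\Sq^2Q^3,\qquad Q^9=\Sq^4Q^5,\qquad Q^{11}=\Sq^4Q^7 .
\end{equation}
In particular $X$ is $2$-connected and $H^4(X)=0$. By Borel's theorem,
$H^*(X)$ is a tensor product of algebras $\F[x]/(x^{2^r})$ with $x$ of odd
degree.

Consider the Eilenberg--Moore spectral sequence from $\Tor_{H^*(X)}(\F,\F)$ to
$H^*(\Omega X)$. It is a spectral sequence of coalgebras. It is compatible
with the Steenrod squares, which act on the bar construction by the Cartan
formula \cite{Rec}. The $\Tor$ term lies in even total degrees, so the
spectral sequence collapses. Hence $\Omega X$ has torsion free homology and a
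cell structure with even cells only.

Thus $H^*(\Omega X)$ has a filtration $F_0\subset F_1\subset\cdots$ whose
associated graded coalgebra is $\Tor$. In positive degrees $F_0$ is zero and
$F_1$ is the image of $\omega$. The primitives of $\Tor$ are spanned by the
classes $[x]$ and, for $r\ge2$, by transpotence elements of total degree
$2^r\deg x-2$. The latter degrees are congruent to $2$ modulo $4$. The leading
term of a primitive class is primitive, so \emph{every primitive element of
$H^8(\Omega X)$ lies in the image of $\omega$}.
\end{nn}

\begin{nn}\label{TRIALITY}
By triality \cite{CS}, $\Spin(8)$ is the group of triples $(A,B,C)\in SO(8)^3$
such that $A(x)B(y)=C(xy)$ for all octonions $x,y$. The subgroup $\Spin(7)$ is
given by $A(1)=1$, and $G_2$ by $A(1)=B(1)=1$. The maps $A(1)$ and $B(1)$
identify $\Spin(8)/\Spin(7)$ and $\Spin(7)/G_2$ with $S^7$.

Let $L_a$ and $R_a$ denote left and right multiplication by a unit octonion
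$a$. The Moufang identities show that
$$j(a)=(L_aR_a^{-1},\,L_aR_a^2,\,L_aR_a^2)\in\Spin(7),\qquad
s(a)=(L_a,\,R_a,\,L_aR_a)\in\Spin(8).$$
The projections of $j$ and $s$ to $S^7$ are $a\mapsto a^3$ and $a\mapsto a$.
So the maps
\begin{align*}
S^7\times G_2&\to\Spin(7), & (a,h)&\mapsto j(a)h,\\
S^7\times\Spin(7)&\to\Spin(8), & (a,h)&\mapsto s(a)h
\end{align*}
are $2$-local equivalences. Moreover $j(-a)=(1,-1,-1)j(a)$ and
$s(-a)=(-1,-1,1)s(a)$. Hence the two maps are equivariant with respect to
isomorphisms $\{\pm1\}\cong Z(\Spin(7))$ and
$\{\pm1\}\times Z(\Spin(7))\cong Z(\Spin(8))$.
\end{nn}

In view of Proposition~\ref{CW}, both theorems of the introduction come down
to the following computation.

\begin{thm}\label{RANK}\hfill
\begin{enumerate}
\item If $X$ is a simply connected finite $H$-space with associative mod $2$
homology ring, then $\dim V(X)\le g(X)$.
\item Let $G$ be a simply connected compact simple Lie group. Then
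$\dim V(G)=1$ if $G$ is $G_2$, $\Spin(7)$ or $\Spin(8)$, and $V(G)=0$
otherwise.
\end{enumerate}
\end{thm}

We derive the two theorems before giving its proof.

\begin{proof}[Proof of Theorem~\ref{BOUND}]
A homotopy associative $H$-space has an associative homology ring. So
Proposition~\ref{CW} and Theorem~\ref{RANK}(1) give
$k\le2\dim V(X)\le2g(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{CLASS}]
Clearly (3) implies (2), and (2) implies (1).

Assume (1), and let $n'$ be the number of simple factors of $G$ of type $D_4$.
The universal cover $X$ of $M\times D$ is homotopy associative. By
\ref{TRIALITY},
$$X\simeq G_2^{\,m+n+n'}\times(S^7)^{k+n+2n'}\times H\times D,$$
where $H$ is a product of simply connected simple groups other than $G_2$,
$\Spin(7)$ and $\Spin(8)$. We have $V(S^7)=V(D)=0$ by Theorem~\ref{RANK}(1).
So \eqref{ADD} and Theorem~\ref{RANK}(2) give $\dim V(X)=m+n+n'$. Now
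Proposition~\ref{CW} gives $k+n+2n'\le2(m+n+n')$, which is (4).

Assume (4). Replacing $G$ by a finite cover and $Z$ by its preimage, we may
suppose that $G$ is the product of a torus and simply connected simple groups.
By \ref{TRIALITY}, each factor $G_2$ can absorb up to two spheres, and each
factor $\Spin(7)$ can absorb one. This gives a compact Lie group $G'$ and a
$2$-local equivalence $G\times(S^7)^k\to G'$. The map is an isomorphism on
fundamental groups, and it is equivariant for an isomorphism
$Z(G)\times\{\pm1\}^k\cong Z(G')$. The group $Z$ acts freely on both sides.
So the induced map $M\to G'/Z$ is an isomorphism on $\pi_1$ and a $2$-local
isomorphism on the higher homotopy groups. Both spaces are $H$-spaces, hence
simple, and (3) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{RANK}]
Let $X$ be as in (1). For $\varphi\colon\Sigma^7X\to S^7$, let $\iota$ be the
class of degree $7$ in the mapping cone of $\varphi$, and define
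$\lambda(\varphi)\in H^3(X)$ by $\Sq^4\iota=\Sigma^8\lambda(\varphi)$. The
value of $\lambda(\varphi)$ on $\alpha\in\pi_3X$ is the coefficient of $\nu_7$
in $\varphi\circ\Sigma^7\alpha$, modulo $2$. So $\lambda$ is a homomorphism.
The argument has five steps.

\smallskip\noindent
1) \emph{We have $\Sq^4\Sq^2\lambda(\varphi)=0$.} The mapping cone has no
cohomology in degrees $8$ and $9$, so $\Sq^1\iota=\Sq^2\iota=0$. The Adem
relations and instability give
$$\Sq^4\Sq^2\Sq^4\iota=\Sq^4\Sq^6\iota=\Sq^{10}\iota+\Sq^8\Sq^2\iota=0 .$$

\smallskip\noindent
2) \emph{A formula for $\beta$.} Let $W$ be the $12$-skeleton of an even cell
structure on $\Omega X$. The adjoint of $\gamma\in\pi_{14}X$ compresses to a
class $\delta\in\pi_{13}W$. Let $d\colon\Sigma^8W\to S^7$ be the composite of
$\varphi$ with the sevenfold suspension of the evaluation map $\Sigma W\to X$.
Then $\varphi\circ\Sigma^7\gamma=d\circ\Sigma^8\delta$.

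In degrees at most $12$ we identify the cohomology of $W_\delta$ with that of
$\Omega X$. By Lemma~\ref{CLASSU}(2), the class $y$ attached to $d$ reduces to
$\omega\lambda(\varphi)$. Proposition~\ref{FORMULA} says that
$$\beta(\varphi,\gamma)=\Sq^4\tau\in H^{14}(W_\delta),\qquad\text{where }
\tau=\Sq^2(y^4/2)\in H^{10}(\Omega X).$$

\smallskip\noindent
3) \emph{If $\lambda(\varphi)^2=0$, then $\tau$ lies in the image of
$\omega$.} Put $z=\Sq^2\lambda(\varphi)$. Then $\omega z=y^2$ modulo $2$, and
$$\Sq^1z=\lambda(\varphi)^2=0,\qquad
\Sq^2z=\Sq^3\Sq^1\lambda(\varphi)=0,\qquad z^2=\Sq^1\Sq^4z=0,$$
the last equation by Step 1. So $[z|z]$ is a cycle in the bar construction,
and $\Sq^2[z|z]=0$. Let $b\in F_2H^8(\Omega X)$ be a class represented by
$[z|z]$. Then $\Sq^2b\in F_1$, and the reduced coproduct of $b$ is
$\omega z\otimes\omega z=y^2\otimes y^2$.

The integral class $y$ is primitive, so the reduced coproduct of $y^4/2$ is
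$$2y^3\otimes y+3y^2\otimes y^2+2y\otimes y^3 .$$
Hence $y^4/2+b$ is primitive modulo $2$, and it lies in $F_1$ by \ref{LIN}.
Therefore $\tau=\Sq^2(y^4/2+b)+\Sq^2b$ lies in $F_1$, as claimed.

\smallskip\noindent
4) \emph{If $\lambda(\varphi)^2=0$, then $\beta(\varphi,\gamma)=0$ for all
$\gamma$.} By Step 3 and \eqref{EQLIN}, we can write $\tau=\Sq^4y_6$ with
$y_6\in\omega H^7(X)$. By \eqref{EQLIN} again,
$\Sq^2y_6=\Sq^4\Sq^2y_2=y_2^4$ for some $y_2\in\omega H^3(X)$. In the
cohomology of the even complex $W_\delta$ we then have
$$\Sq^4\tau=\Sq^4\Sq^4y_6=\Sq^6\Sq^2y_6=\Sq^6(y_2^4)=4y_2^7=0 .$$
By Step 2 this proves the claim.

It follows that $\beta(\varphi,-)$ depends only on the value of the
homomorphism $\varphi\mapsto\lambda(\varphi)^2$. By Step 1 the image of this
homomorphism has dimension at most $g(X)$. This proves part (1).

\smallskip\noindent
5) \emph{The simple groups.} We have $g(G_2)=1$ and $g(S^7)=0$. So part (1),
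\eqref{ADD} and \ref{TRIALITY} show that $V(G_2)$, $V(\Spin(7))$ and
$V(\Spin(8))$ are isomorphic and have dimension at most one. They are nonzero
by Proposition~\ref{CW} applied to $\Spin(7)$. The groups $SU(n)$ and $Sp(n)$
have exterior cohomology, so $V=0$ for them.

The remaining groups are $\Spin(n)$ for $n\ge9$, $F_4$, $E_6$, $E_7$ and
$E_8$. Each such group $G$ has subgroups $\Spin(8)\subset\Spin(9)\subset G$
for which the inclusion $i\colon\Spin(8)\to G$ is an isomorphism on $\pi_3$.
Let $a\in\pi_7\Spin(8)$ be the characteristic class of the principal bundle
$\Spin(9)\to S^8$. Then $i_*a=0$, and hence $i_*q(a)=0$.

A half-spin representation of $\Spin(8)$ gives an action on $S^7$, and the
associated bundle over $S^8$ is the Hopf fibration
$\Spin(9)/\Spin(7)=S^{15}\to S^8$. So the orbit map $r\colon\Spin(8)\to S^7$
satisfies $r\circ a=\iota_7$, after a choice of orientation. By
Lemma~\ref{NONZERO} we have $\beta(\varphi_a,q(a))=1$. In particular
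$\lambda(\varphi_a)\ne0$, by Step 4.

Suppose that $V(G)\ne0$. By Step 4 there is a map
$\varphi\colon\Sigma^7G\to S^7$ with $\lambda(\varphi)\ne0$. Put
$\varphi'=\varphi\circ\Sigma^7i$. Then $\lambda(\varphi')$ and
$\lambda(\varphi_a)$ are both the nonzero element of $H^3(\Spin(8))=\F$.
Applying Step 4 to $\varphi'-\varphi_a$, we obtain
$$1=\beta(\varphi_a,q(a))=\beta(\varphi',q(a))=\beta(\varphi,i_*q(a))=0 .$$
This contradiction proves part (2).
\end{proof}

\end{document}
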